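\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{klemma}[theorem]{Key-lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\eps}{\varepsilon}
\newcommand{\triv}{\mathbf{0}}

\title{Extensions, roofs, and $n$-fold monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

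\begin{abstract}
We give an elementary proof of a theorem stated by B.~Shoikhet in 2009:
if $A$ is the unit of an $n$-fold monoidal abelian category $\C$
satisfying a condition (*), then $\Ext^\bullet_\C(A,A)$ is an
$(n+1)$-algebra. The proof works over $\Z$ and needs no projective
objects. It has three steps.

1. Roofs, the fractions representing morphisms in a derived category,
form an $(n+1)$-fold monoidal category. The last product is a pullback,
so the new axioms follow from a universal property.

2. The bracket is the commutator of the first of these products. The
Leibniz and Jacobi identities follow from three formulas for words in
three letters.

3. Yoneda's description of $\Ext$, applied to a category of diagrams,
transfers the structure from roofs to extensions. This step is not
needed when the monoidal products are exact.
\end{abstract}

\section*{Introduction}

\subsection{}
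Fix a commutative ring $k$, for instance $\Z$, and an integer $n\ge1$.
An {\it $(n+1)$-algebra} is a graded commutative $k$-algebra with a
bilinear bracket, lowering the cohomological degree by $n$, such that
\begin{equation}\label{ident}
\begin{aligned}
\{x,y\}&=-(-1)^{(|x|+n)(|y|+n)}\{y,x\},\\
\{xy,z\}&=x\{y,z\}+(-1)^{|y|(|z|+n)}\{x,z\}y,\\
\{\{x,y\},z\}&=\{x,\{y,z\}\}+(-1)^{(|y|+n)(|z|+n)}\{\{x,z\},y\}.
\end{aligned}
\end{equation}

Let $\C$ be a $k$-linear abelian $n$-fold monoidal category, with
bilinear products $\otimes_1,\dots,\otimes_n$ and unit $A$ (see
Section~\ref{nfold}). For $r\ge1$ let $\E^r(\C)$ be the category of
extensions
$$0\to A\to E_1\to\dots\to E_r\to A\to0,$$
whose morphisms are the chain maps equal to the identity at both ends.
Condition (*) of [Sh1, \S2.1] is the following.

\begin{itemize}
\item[(*)] There is a full additive subcategory $\C_0\subset\C$,
containing $A$ and closed under all $\otimes_i$, such that
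\begin{itemize}
\item[(i)] the products are exact on $\C_0$: multiplication by an object
of $\C_0$, on either side, takes bounded exact complexes with terms in
$\C_0$ to exact complexes;
\item[(ii)] for each $r\ge 1$ the inclusion $B\E^r(\C_0)\to B\E^r(\C)$ of
classifying spaces is a weak homotopy equivalence.
\end{itemize}
\end{itemize}
Here $\E^r(\C_0)$ consists of the extensions with terms in $\C_0$. We
prove the main theorem of [Sh1] under exactly this hypothesis.

\begin{theorem}\label{main}
If $\C$ satisfies {\rm(*)}, then $\Ext^\bullet_\C(A,A)$ is naturally an
$(n+1)$-algebra whose product is the Yoneda product. The bracket of two
extensions in $\C_0$, of lengths $p$ and $q$, is up to sign the class in
$\pi_nB\E^{p+q}(\C)\cong\Ext^{p+q-n}_\C(A,A)$ of the $n$-sphere formed by
their $2n$ tensor products and their two Yoneda splices.
\end{theorem}

The second sentence identifies the bracket with the intended one. The
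sphere is Schwede's loop [Sch] for $n=1$, and the octahedron of
[Sh1, \S4.4] for $n=2$. The consequences for Hopf algebras and for the
stable homotopy operad of the little discs are deduced in
Section~\ref{appl}.

\subsection{}
The argument of [Sh1] combines Retakh's spectrum of extension categories
[R], [NR] with the theorem of [BFSV] comparing $n$-fold monoidal
categories and little discs. One of its steps [Sh1, \S5.3] was postponed,
and the introduction of [Sh2] describes the approach as unfinished. Later,
in characteristic $0$ and under different hypotheses, Shoikhet constructed
a weak Leinster algebra on $\mathrm{RHom}(A,A)$ [Sh3]. He passed from it
to a homotopy $2$-algebra for $n=1$ [Sh4]; the passage for $n>1$ is left
open in [Sh3].

For $n=1$, Hermann [H] defined the loop bracket in exact monoidal
categories and asked whether it satisfies \eqref{ident}. Volkov and
Witherspoon [VW] proved this when the unit has a power flat projective
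resolution. Lowen and Van den Bergh [LV] constructed a $B_\infty$-structure
when there are enough projectives and these are flat on one side. For the
Gerstenhaber--Schack complex, an $E_3$-structure was obtained by Ginot and
Yalin [GY] from the higher Deligne conjecture.

For general $n$ there is also an $\infty$-categorical route, in the spirit
of Kock and To\"en [KT]. One localizes a category of complexes, and applies
the theorem of [BFSV], the Dunn--Lurie additivity theorem [L, \S5.1.2], and
Cohen's computation of the homology of the little discs [C]. That route
aims at a structure on the chain level, which we do not construct.

Our proof of the $(n+1)$-algebra structure uses none of these results. Its
external inputs are the calculus of fractions, Yoneda's description of
$\Ext$, and simplicial approximation.

\subsection{}
Several ideas are borrowed. The sphere of products is due to Schwede and
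Shoikhet, and the idea of taking the splice as an $(n+1)$-st product is
Shoikhet's. The interchange of the pullback of spans with a second product
is familiar from duoidal categories [AM, Example 6.17]. Our complexes of
words imitate Steenrod's $\cup_i$-products and the Hirsch formulas, and the
relations of Section~\ref{relations} are modelled on the Fox--Neuwirth
cells and the iterated bar complex (see [GJ], [F]). Lemma~\ref{squares} is a
small case of the coherence theorem [BFSV, Theorem 3.6].
Lemma~\ref{retakh} and the suspension in Lemma~\ref{susp} are Retakh's
[R]. These three lemmas are proved below.

\subsection{}
The sections are arranged as follows.

Section 1 introduces roofs. They represent the elements of an algebra $R$,
the analogue of $\Ext^\bullet_\C(A,A)$ computed with complexes in $\C_0$.

Section 2 defines the bracket on $R$, and Section 3 proves \eqref{ident}.
Up to this point only part (i) of (*) is used.

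Section 4 uses part (ii) to realize $\Ext^\bullet_\C(A,A)$ as a subalgebra
of $R$.

Section 5 identifies the bracket and gives the applications.

\medskip
{\it Conventions.} Complexes are bounded and homologically graded, and
$k[j]$ is $k$ in degree $j$. Tensor products of complexes follow the Koszul
sign rule. Associativity and unit isomorphisms are suppressed. We take
$\C_0$ closed under isomorphisms, and work in a universe in which $\C$ is
small.

\section{The category of roofs}

\subsection{$n$-fold monoidal categories}\label{nfold}
We recall the definition of [BFSV]. There are $n$ monoidal products with a
common unit and, for $i<j$, natural maps
$$
\eta^{ij}\colon(X\otimes_jY)\otimes_i(Z\otimes_jT)\to
(X\otimes_iZ)\otimes_j(Y\otimes_iT),
$$
which need not be invertible. Think of the four objects as a $2\times2$
array with rows $(X,Y)$ and $(Z,T)$. Then $\eta^{ij}$ reverses the order in
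which the two products are taken. The axioms are:
\begin{itemize}
\item[(U)] $\eta^{ij}$ is the identity if a row or a column consists of
units;
\item[(I)] for a $3\times2$ array, the two maps
$\bigotimes_i\bigotimes_j\to\bigotimes_j\bigotimes_i$ obtained by applying
$\eta^{ij}$ twice are equal;
\item[(E)] the same holds for a $2\times3$ array;
\item[(H)] for $i<j<l$ and a $2\times2\times2$ array, the two maps
$\bigotimes_i\bigotimes_j\bigotimes_l\to\bigotimes_l\bigotimes_j\bigotimes_i$
given by $\eta^{ij},\eta^{il},\eta^{jl}$, applied in this order and in the
opposite order, are equal.
\end{itemize}

\subsection{Spans}
For a finitely generated free $k$-module $V$ and $M\in\C_0$, write $VM$ or
$MV$ for $V\otimes_kM$. By bilinearity, such a factor $V$ can be moved
across any $\otimes_i$. A {\it span} is a diagram
$$
b=\bigl(VA\xleftarrow{\ \eps\ }M\xrightarrow{\ f\ }WA\bigr),\qquad M\in\C_0,
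$$
with $V,W$ finitely generated and free. A morphism of spans is a triple of
maps $V\to V'$, $M\to M'$, $W\to W'$ commuting with the two legs. A span is
{\it split} if $f$ is a split epimorphism with kernel in $\C_0$.

For $i\le n$ define $b\otimes_ib'$ by applying $\otimes_i$ to the two
diagrams. For split spans, define $b\otimes_{n+1}b'$ by taking the pullback
over the middle term of
\begin{equation}\label{compose}
VV'A\xleftarrow{\,1\otimes\eps'}VM'\xrightarrow{1\otimes f'}VW'A
\xleftarrow{\,\eps\otimes1}MW'\xrightarrow{f\otimes1}WW'A .
\end{equation}
This pullback is isomorphic to $V(\ker f')\oplus MW'$. It follows that all
$n+1$ products of split spans are split spans.

\begin{lemma}\label{spans}
Split spans form an additive $(n+1)$-fold monoidal category with bilinear
products. On $V$ and on $W$, each product is $\otimes_k$ and each $\eta$ is
the transposition of the two middle factors.
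\end{lemma}
\begin{proof}
The unit is $A\leftarrow A\to A$, with identity legs. The first $n$
products inherit their structure from $\C$. The last one is bilinear, and
it is associative because both bracketings are limits of the same zigzag.

Let $p_1,p_2$ be the projections of a pullback \eqref{compose}. Define
$\eta^{i,n+1}$ as the map to the pullback whose components are
$p_1\otimes_ip_1$ and $p_2\otimes_ip_2$. In every axiom involving
$\otimes_{n+1}$, the target is an $\otimes_{n+1}$-product. So the axiom can
be checked after projecting to each factor. There (U), (I) and (E) become
the unitality, associativity and functoriality of $\otimes_i$, and (H)
becomes the naturality of $\eta^{ij}$.
\end{proof}

\subsection{Roofs and their classes}
Let $D_0$ be the homotopy category of bounded complexes in $\C_0$,
localized at the quasi-isomorphisms. Put
$$
R_j=\Hom_{D_0}(A[j],A),\qquad R=\bigoplus_jR_j,\qquad xy=x\circ y[j]
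\quad\text{for }x\in R_j .
$$
The functor $D_0\to D^b(\C)$ gives maps $R_j\to\Ext^{-j}_\C(A,A)$, which
take this product to the Yoneda product.

\begin{defn}
A {\it roof} is a complex of spans $x=(VA\xleftarrow{\eps}P\xrightarrow{f}WA)$
in which $\eps$ is a quasi-isomorphism. It is {\it split} if all its terms
are split. A {\it pointing} of degree $j$ consists of a cycle
$v\colon k[j]\to V$ and a chain map $w\colon W\to k$. The {\it class} of a
pointed roof is $wf\eps^{-1}v\in R_j$.
\end{defn}

A morphism of roofs compatible with the pointings preserves the class. The
total complex of a bounded complex of roofs is a roof.

By the Koszul rule, Lemma~\ref{spans} extends to complexes of split spans,
and {\it split roofs are closed under all $n+1$ products}. For $i\le n$
this follows from (*)(i). For $\otimes_{n+1}$, the left leg is the
composite of $1\otimes\eps'$ with the pullback of the quasi-isomorphism
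$\eps\otimes1$ along an epimorphism. Moreover, by \eqref{compose}, the class
of $x\otimes_{n+1}x'$ with the pointing $(v\otimes v',w\otimes w')$ is the
product of the classes of $x$ and $x'$.

\begin{lemma}\label{zigzag}
Every element of $R_j$ is the class of a pointed split roof. Two pointed
split roofs with the same class are joined by a zigzag of morphisms of
pointed split roofs.
\end{lemma}
\begin{proof}
Given a roof $x$, put $U=VA\oplus WA$. Form $\tilde x$ by adding to $P$ the
contractible complex $\mathrm{Cone}(\mathrm{id}_U)[-1]$, with its
projection to $U$. The inclusion $x\to\tilde x$ is a morphism of roofs,
natural in $x$. Both legs of $\tilde x$ are termwise split epimorphisms with
kernels in $\C_0$. So we may drop the word ``split'' from the statement.

Pull back the left leg of $\tilde x$ along $v$, and compose the right leg
with $w$. The terms stay in $\C_0$, and $x$ is thereby joined to a fraction
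$A[j]\leftarrow P\to A$ with its tautological pointing. By the calculus of
fractions, every element of $R_j$ is given by such a fraction. Two
fractions give the same element only if they have refinements with the same
middle complex $P'$ and homotopic legs. A refinement is a morphism of roofs.
Two homotopic pairs of legs on $P'$ are joined by the two inclusions of $P'$
in its cylinder.
\end{proof}

\section{The bracket}

\subsection{Elementary arrows}
Renumber the products of split roofs by $*_d=\otimes_{n+1-d}$, for
$0\le d\le n$. Thus $*_0$ is the pullback product. Let $\bullet=*_d$ and
$\circ=*_e$ with $d>e$. Substituting units in $\eta$ gives arrows
\begin{gather}
a\bullet b\ \to\ a\circ b,\ \ b\circ a;\label{el1}\\
(a\circ b)\bullet c\ \to\ (a\bullet c)\circ b,\ \ a\circ(b\bullet c);\qquad
c\bullet(a\circ b)\ \to\ (c\bullet a)\circ b,\ \ a\circ(c\bullet b).\label{el2}
\end{gather}
These arrows, applied to a word or to a subword, are called {\it elementary}.
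A {\it route} is a composite of one or two elementary arrows and of
associativity isomorphisms.

\begin{lemma}\label{squares}
Let $\bullet,\circ,\star$ be $*_d,*_e,*_g$ with $d>e>g$. In each case below,
the routes from the source to the target through words in these products
give the same morphism. In cases $4$ and $5$ only $\bullet$ and $\circ$ are
used. The same holds for the other orders of the factors.
$$
\begin{array}{lll}
&\text{source}&\text{target}\\[2pt]
1.&a\bullet b&a\star b\\
2.&(a\star b)\bullet c&(a\circ c)\star b\\
3.&(a\circ b)\bullet c&(a\bullet c)\star b\\
4.&(a\circ b)\bullet c&a\circ b\circ c,\quad a\circ c\circ b,\quad c\circ a\circ b\\
5.&a\bullet b\bullet c&(a\bullet b)\circ c,\quad(a\bullet c)\circ b,\quad(b\bullet c)\circ a
\end{array}
$$
\end{lemma}
\begin{proof}
In case 1 there are the direct arrow and the routes through $a\circ b$ and
$b\circ a$. In each other case there are two routes. They pass through
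$(a\bullet c)\star b$ and $(a\star b)\circ c$ in case 2, and through
$(a\bullet c)\circ b$ and $(a\star b)\bullet c$ in case 3.

Each equality is an axiom, applied to an array which contains the letters
and is filled up with units; by (U) the remaining arrows are identities.
For cases 1--3 use (H), naming the three coordinates after
$\bullet,\circ,\star$.
\begin{itemize}
\item[1.] The letters $a$ and $b$ differ in all three coordinates.
\item[2.] The letter $b$ differs from $a$ in $\star$, and $c$ differs from
$a$ in $\bullet$ and $\circ$.
\item[3.] The letter $b$ differs from $a$ in $\circ$ and $\star$, and $c$
differs from $a$ in $\bullet$.
\item[4.] Use (E), with $a,b$ in one row, $c$ in the other, and one letter
in each column.
\item[5.] Use (I), with one letter in each row and both columns occupied.
\end{itemize}
The different placements obeying these rules give all orders of the factors.
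\end{proof}

\subsection{Complexes of words}
Let $\F_2$ and $\F_3$ be the free $k$-modules on the bracketed words in the
products $*_d$ which use each of the letters $a,b$, respectively $a,b,c$,
exactly once. The degree of a word is the sum of the indices of its
products. Put
$$\ell_d(u,u')=u*_du'-(-1)^du'*_du,\qquad \ell_{-1}=0,$$
and define a differential by
\begin{equation}\label{diff}
\partial(u*_du')=\ell_{d-1}(u,u')+(-1)^d(\partial u*_du'+u*_d\partial u').
\end{equation}
Here one of $u,u'$ is always a letter, and $\partial$ kills the letters.
Thus $\F_2$ is the cellular complex of $S^n$ with two cells in each
dimension. Each $\ell_d=\ell_d(a,b)$ is a cycle, and $\ell_n$ is the
fundamental cycle. For $\delta,\mu\in\F_2$, substitution gives an element
$\delta(\mu(a,b),c)\in\F_3$, and $\F_3$ is a sum of three copies of
$\F_2\otimes\F_2$, one for each choice of the outer letter. Let
$\aug\colon\F_m\to k$ be the chain map sending every word of degree $0$
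to $1$.

Now substitute split roofs $x,y,z$ for the letters. Each word becomes a
split roof, and each term of \eqref{diff} is realized by an arrow
\eqref{el1}. We still have $\partial^2=0$, by case 1 of
Lemma~\ref{squares} and naturality. Denote the total complexes by $F(x,y)$
and $F(x,y,z)$. They are split roofs. We have $F(x,y)\cong F(y,x)$ and,
since the products are bilinear,
\begin{equation}\label{three}
F(x,y,z)=F(F(x,y),z)\oplus F(F(x,z),y)\oplus F(F(y,z),x).
\end{equation}
By the last assertion of Lemma~\ref{spans}, the complex $V$ of $F(x,y)$ is
$\F_2\otimes V_x\otimes V_y$, and that of $F(x,y,z)$ is
$\F_3\otimes V_x\otimes V_y\otimes V_z$. The same is true for $W$.

\subsection{The operations}
Let $x,y$ be pointed split roofs and $\rho\in\F_2$ a homogeneous cycle.
Point $F(x,y)$ by $\rho\otimes v_x\otimes v_y$ and
$\aug\otimes w_x\otimes w_y$, and denote its class by $\rho(x,y)\in R$.
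Define $\rho(x,y,z)$ for a cycle $\rho\in\F_3$ in the same way. These
elements are linear in $\rho$, and vanish if $\rho$ is a boundary.

\begin{lemma}\label{ops}
For a cycle $\rho\in\F_2$, the element $\rho(x,y)$ depends only on the
classes of $x$ and $y$, and is bilinear in them. The cycle $a*_0b$ gives the
product of $R$. Permutation of letters and substitution of cycles
correspond to permutation of arguments and composition of operations, with
the Koszul signs.
\end{lemma}
\begin{proof}
Since $F$ is a functor in each argument, it takes zigzags to zigzags, and
Lemma~\ref{zigzag} gives the first claim. The sum of the classes of $x$ and
$x'$ is the class of $x\oplus x'$, and $F(x\oplus x',y)=F(x,y)\oplus F(x',y)$.
Multiplying $v_x$ by a scalar multiplies both the class of $x$ and
$\rho(x,y)$ by it. The second argument is treated in the same way.

The claim about the product follows from the inclusion $x*_0y\to F(x,y)$.
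The last claim follows from $F(x,y)\cong F(y,x)$ and \eqref{three}.
\end{proof}

\begin{defn}
The bracket on $R$ is $\{x,y\}=(-1)^{n|x|}\,\ell_n(x,y)$.
\end{defn}

\section{The Leibniz and Jacobi identities}

\subsection{The relations}\label{relations}
For homogeneous $\delta,\mu\in\F_2$ and for $0\le d\le n$, consider the
following elements of $\F_3$:
\begin{align*}
L(\delta,\mu)&=\delta(\mu(a,b),c)-(-1)^{|\delta||\mu|}
\bigl(\mu(\delta(a,c),b)+\mu(a,\delta(b,c))\bigr),\\
S_d(a,b,c)&=(a*_db)*_dc-(-1)^d\,a*_d(b*_dc).
\end{align*}
The first measures the failure of $\delta(-,c)$ to be a derivation of $\mu$.
The second is an associator.

A {\it relation} is an element $S_d$, or an element $L(\delta,\mu)$ in which
$\delta,\mu$ are single words and $|\delta|>|\mu|$, with the letters
permuted in any way. Its first term is its {\it leading word}. A relation is
determined by its leading word, and this word occurs in no other relation.
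Let $N\subset\F_3$ be the span of the relations.

We need three formulas. In the last two, the products $*_e$ and $*_d$
respectively are denoted by a dot or by juxtaposition.
\begin{align}
\partial L(\delta,\mu)&=L(\partial\delta,\mu)+(-1)^{|\delta|}L(\delta,\partial\mu),
\label{f1}\\
L(\ell_e,a\cdot b)&=S_e(a,b,c)+S_e(c,a,b)-(-1)^eS_e(a,c,b),\label{f2}\\
\partial S_d&=(-1)^dL(a\cdot b,\ell_{d-1})-L(b\cdot a,\ell_{d-1})(b,c,a).
\label{f3}
\end{align}
Formula \eqref{f1} is the Koszul rule. Formula \eqref{f2} is the usual proof
that a commutator is a derivation. With $s=(-1)^e$, both of its sides equal
$$(ab)c-s\,c(ab)-s\,(ac)b+(ca)b-s\,a(bc)+a(cb).$$
In \eqref{f3}, the suffix $(b,c,a)$ means that these letters are substituted
for $a,b,c$. With $s=(-1)^d$ and $\ell=\ell_{d-1}$, the left side is
$$\ell(ab,c)+s\,\ell(a,b)c-s\,\ell(a,bc)-a\,\ell(b,c).$$
The right side is the same expression plus $\ell(b,ac)-s\,\ell(ac,b)$, which
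is zero.

These formulas show that $N$ is a subcomplex. Indeed, for a relation
$L(\delta,\mu)$, the term $L(\partial\delta,\mu)$ of \eqref{f1} is a
combination of relations of type $L$ when $|\delta|>|\mu|+1$. When
$|\delta|=|\mu|+1$ we have $\partial\delta=\pm\ell_{|\mu|}$, and \eqref{f2}
applies. Note also that $\aug(N)=0$, since the only relations of degree $0$
are the associators $S_0$.

\subsection{The Key-lemma}
\begin{klemma}\label{key}
If $\rho\in N$ is a cycle, then $\rho(x,y,z)=0$ for all pointed split roofs
$x,y,z$.
\end{klemma}
\begin{proof}
We lift the inclusion $N\subset\F_3$ to roofs. Let $F_\bullet$ be the complex
of roofs whose total complex is $F(x,y,z)$. Let $N_\bullet$ be the graded sum,
over all relations, of the leading words evaluated on $x,y,z$.

The leading word of a relation maps to each of its terms: by the identity,
by an arrow \eqref{el2}, or by associativity. Taking these maps with the
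signs of the relation, we get $\iota\colon N_\bullet\to F_\bullet$. If $\pi$
is the projection onto the leading words, then $\pi\iota=\mathrm{id}$. Put
$\partial'=\pi\partial\iota$. We claim that
\begin{equation}\label{lift}
\partial\iota=\iota\partial'.
\end{equation}

On the summand of one relation, the two sides of \eqref{lift} are the two
sides of \eqref{f1} (combined with \eqref{f2} if $|\delta|=|\mu|+1$), or of
\eqref{f3}, with every term realized by a route from the leading word of
that relation. The components in leading words agree by the definition of
$\partial'$. Every other word which occurs in $\partial\iota-\iota\partial'$
occurs exactly twice, with opposite signs. The two routes to it agree by
Lemma~\ref{squares}, as follows.
\begin{itemize}
\item For $L(\delta,\mu)$, the words arising from $\partial\delta$ fall under
case 2 if $|\delta|>|\mu|+1$ (four words), and under case 4 if
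$|\delta|=|\mu|+1$ (three words).
\item For $L(\delta,\mu)$ with $|\mu|>0$, the four words arising from
$\partial\mu$ fall under case 3.
\item For $S_d$ with $d>0$, there are six words, with outer product $*_{d-1}$
and inner product $*_d$. They fall under case 5.
\end{itemize}
This proves \eqref{lift}. Since $\iota$ is a monomorphism, $\partial'^2=0$.

So $\Tot N_\bullet$ is a roof which maps to $F(x,y,z)$. Its complexes $V$ and
$W$ are obtained from those of $F(x,y,z)$ by replacing $\F_3$ with $N$. The
cycle $\rho\otimes v_x\otimes v_y\otimes v_z$ lies in this smaller $V$, while
$\aug\otimes w_x\otimes w_y\otimes w_z$ vanishes on the smaller $W$. Hence
$\rho(x,y,z)$ is the class of a pointed roof with $w=0$.
\end{proof}

\begin{theorem}\label{Ralg}
The algebra $R$ is an $(n+1)$-algebra.
\end{theorem}
\begin{proof}
We use Lemma~\ref{ops}. The product is graded commutative because
$a*_0b-b*_0a=\partial(a*_1b)$. The first identity of \eqref{ident} follows
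from $\ell_n(b,a)=-(-1)^n\ell_n(a,b)$.

By \eqref{f1}, the elements $L(\ell_n,a*_0b)$ and $L(\ell_n,\ell_n)$ are
cycles. The first lies in $N$ because $n>0$. The second lies in $N$ by
\eqref{f2}, applied with $e=n$ to both terms of $\mu=\ell_n$. So
Key-lemma~\ref{key} gives, for $\mu=a*_0b$ and for $\mu=\ell_n$,
$$
\ell_n(\mu(x,y),z)=(-1)^{n|\mu|}\Bigl((-1)^{|y||z|}\mu(\ell_n(x,z),y)
+(-1)^{n|x|}\mu(x,\ell_n(y,z))\Bigr).
$$
In terms of $\{-,-\}$, these are the second and third identities of
\eqref{ident}.
\end{proof}

\begin{remark}
If the products are exact on $\C$, we can take $\C_0=\C$. Then
$R=\Ext^\bullet_\C(A,A)$, and the $(n+1)$-algebra structure is already
constructed.
\end{remark}

\section{Passage from roofs to extensions}

In general we do not claim that $R\to\Ext^\bullet_\C(A,A)$ is bijective. We
find a subalgebra of $R$ on which it is.

\subsection{Families of extensions}
Write $\E^r=\E^r(\C_0)$. We regard an extension as a split roof with
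$$V=k[-r],\qquad W=k,\qquad P=(A\to E_1\to\dots\to E_r),$$
where $A$ is in degree $0$ and $f$ is the projection onto it. The base point
$\triv\in\E^r$ is the trivial extension. Its complex $P$ is the sum of
$A[-r]$ and of the contractible complex $A\xrightarrow{1}A$ in degrees
$0,-1$.

Let $K$ be a finite regular cell complex, and $C(K)$ its cellular complex
over $k$. We also view $K$ as a poset, with an arrow from every cell to each
of its faces. A {\it $K$-family} is a functor $E\colon K\to\E^r$. It induces
a map $K\to B\E^r$. It also gives a split roof
$$\Tot E=\bigoplus_sE_s[\dim s],\qquad V=C(K)[-r],\quad W=C(K),$$
whose differential is formed with the incidence numbers. For an integral
$j$-cycle $u$ of $K$, let $\gamma(E,u)\in R_{j-r}$ be the class of this roof
pointed by $u$ and by the augmentation.

\begin{lemma}\label{homology}
There are homomorphisms $\gamma\colon H_j(B\E^r;\Z)\to R_{j-r}$ such that
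$\gamma(E,u)=\gamma(E_*u)$.
\end{lemma}
\begin{proof}
Let $X$ be a finite simplicial subset of the nerve of $\E^r$. Form its
normalized chain complex with coefficients, in which a nondegenerate simplex
$E^0\to\dots\to E^j$ contributes the roof $E^0[j]$. The total complex is a
roof with $V=C(X)[-r]$ and $W=C(X)$. Point it by a cycle $u$ and the
augmentation. The class is additive in $u$, vanishes on boundaries, and is
unchanged when $X$ is enlarged. This defines $\gamma$.

For a family $E$, let $X$ be the image of the nerve of $K$. Barycentric
subdivision sends a cell $s$ to a signed sum of flags beginning at $s$, each
of which has the coefficient $E_s$. It therefore defines a morphism from
$\Tot E$ to the roof of $X$, which carries $u$ to $E_*u$.
\end{proof}

We use two classical facts.
\begin{itemize}
\item[(Y)] In any abelian category, taking the class of an extension is a
bijection from the set of components of the category of $r$-extensions of
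$M$ by $M'$ to $\Hom_{D^b}(M[-r],M')$ (Yoneda; see [V, III.3]).
\item[(S)] Every map from a sphere to the classifying space of a category is
homotopic to the map induced by a functor on the poset of simplices of some
triangulation (simplicial approximation [K]). Passing to the opposite
category, we may order this poset as above.
\end{itemize}

\subsection{Retakh's isomorphism}
\begin{lemma}\label{retakh}
For $j,r\ge1$ the composite
$$
\pi_j(B\E^r,\triv)\to H_j(B\E^r;\Z)\xrightarrow{\gamma}R_{j-r}\to\Ext^{r-j}_\C(A,A)
$$
is bijective.
\end{lemma}
\begin{proof}
The construction of $\gamma$ does not use the monoidal products. So by
(*)(ii) we may replace $\C_0$ with $\C$. A $K$-family is then simply an
$r$-extension of the constant diagram $A$ by itself, in the abelian category
$\C^K$ of functors $K\to\C$.

For every complex $Y$ in $\C^K$, the map
\begin{equation}\label{adj}
\Hom_{D^b(\C^K)}(Y,A)\to\Hom_{D^b(\C)}(\Tot Y,A),\qquad g\mapsto\aug\circ\Tot g,
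\end{equation}
is bijective. To see this, let $s_!M$ be the diagram equal to $M$ on the
closure of a cell $s$ and to $0$ elsewhere. The functor $s_!$ is exact and is
left adjoint to evaluation at $s$. Also $\Tot(s_!M)\simeq M$, since a closed
cell is contractible. So \eqref{adj} is bijective for all shifts of $s_!M$.
These objects generate $D^b(\C^K)$, by induction on the dimension of the
support, and the five lemma gives the claim.

By (Y) in $\C^K$, the $K$-families modulo natural transformations therefore
correspond bijectively to the morphisms $C(K)A[-r]\to A$ in $D^b(\C)$. If $K$
is a $j$-sphere, such a morphism is a pair
$$(\xi_0,\xi_j)\in\Ext^r_\C(A,A)\oplus\Ext^{r-j}_\C(A,A),$$
its values on a vertex and on the fundamental cycle. By (Y) in $\C$, the
family lies in the component of $\triv$ exactly when $\xi_0=0$. Every pair
$(0,\xi_j)$ occurs, which gives surjectivity. By (S), an element of the
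kernel is represented by a family with the pair $(0,0)$. This family is
joined to the constant one by natural transformations, so it is
null-homotopic.
\end{proof}

\subsection{Suspension}
Let $\E^0$ be the discrete category $\End(A)$, where $t$ is regarded as the
roof $A\xleftarrow{1}A\xrightarrow{t}A$. Give $S^1$ two vertices $o,o'$ and
two edges $e_\pm$, both directed from $o$ to $o'$.

\begin{lemma}\label{susp}
For $r\ge0$, every $K$-family $E$ in $\E^r$ gives a $(K\times S^1)$-family
$\Sigma E$ in $\E^{r+1}$, constant and equal to $\triv$ on $K\times\{o\}$,
such that $\gamma(\Sigma E,u\times[S^1])=\pm\gamma(E,u)$.
\end{lemma}
\begin{proof}
First let $E$ be a single object, with middle complex $P$. Place $\triv$ on
$o$ and on both edges, with identity maps to $o$. On $o'$ place an extension
$E^+$, with maps $\alpha_\pm\colon\triv\to E^+$, defined as follows.

For $r\ge1$, let $E^+$ be
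$$
0\to A\to E_1\to\dots\to E_r\xrightarrow{(\eps,-\eps)}A\oplus A
\xrightarrow{(1,1)}A\to0 .
$$
The maps $\alpha_\pm$ agree on the contractible summand of $\triv$, and are the
two inclusions $A\to A\oplus A$ on the other summand. Let $\sigma$ be the
inclusion of $P$ in the middle complex of $E^+$, as a graded object.

For $r=0$ and $E=t$, let $E^+=\triv$, let $\alpha_+$ be the automorphism
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, and let $\alpha_-$
be the identity. Let $\sigma$ be $t$, mapping $P=A$ to the term of degree $0$.

In both cases, regard $\eps$ as a map from $P$ to the summand $A[-r-1]$ of
$\triv$. Then
$$d\sigma-\sigma d=(\alpha_+-\alpha_-)\eps,\qquad f\sigma=f.$$
Hence the maps $\sigma$ on $o'$ and $\mp\eps$ on $e_\pm$ form a morphism of
roofs $E\to\Tot\Sigma E$. On $V$ it sends the generator to $\pm[S^1]$, and on
$W$ it sends $1$ to $o'$. The construction is natural in $E$, so we may take
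total complexes over $K$.
\end{proof}

\subsection{The subalgebra of spherical classes}
Let $\Gamma_m\subset R_m$ be the set of classes $\gamma(E,[K])$ of degree $m$,
where $K$ is an oriented product of spheres of positive dimension, or a
point, and $E$ is a $K$-family in some $\E^r$ with $r\ge1$.

\begin{prop}\label{gamma}
$\Gamma=\bigoplus_m\Gamma_m$ is an $(n+1)$-subalgebra of $R$, and it maps
isomorphically onto $\Ext^\bullet_\C(A,A)$.
\end{prop}
\begin{proof}
For $j,r\ge1$ let $\Gamma_{j,r}\subset R_{j-r}$ be the image of
$\pi_j(B\E^r,\triv)$. It is a subgroup. It lies in $\Gamma_{j-r}$ by (S), and it
maps isomorphically onto $\Ext^{r-j}_\C(A,A)$ by Lemma~\ref{retakh}.

Let $E$ be a family in $\E^r$ on a product of spheres $K$ of dimension $j$.
The map induced by $\Sigma E$ factors through
$(K\times S^1)/(K\times\{o\})$. This space is homotopy equivalent to a wedge
of spheres, so its homology classes of positive degree are spherical. By
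Lemmas~\ref{homology} and~\ref{susp},
$$\gamma(E,[K])\in\Gamma_{j+1,r+1}.$$
In particular $\Gamma_{j,r}\subset\Gamma_{j+1,r+1}$. The two groups are then
equal, because both map isomorphically onto the same group. Therefore
$\Gamma_{j-r}=\Gamma_{j,r}$, and $\Gamma\to\Ext^\bullet_\C(A,A)$ is an additive
isomorphism. By Lemma~\ref{susp} with $r=0$, the group $\Gamma$ contains
$\End(A)$, and so it contains the unit and its scalar multiples.

It remains to check that $\Gamma$ is closed under the two operations. If $E$
and $E'$ are extensions of lengths $p$ and $q$, then $E*_dE'$ and $E'*_dE$ are
extensions of length $p+q$. Indeed, their complexes $P$ lie in degrees from $0$
to $-p-q$, and $f$ is an isomorphism in degree $0$. (We identify both complexes
$V$ with $k[-p]\otimes k[-q]$ by the Koszul rule.) By case 1 of
Lemma~\ref{squares}, these $2n+2$ extensions and the arrows \eqref{el1} form an
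$S^n$-family.

So for a $K$-family $E$ and a $K'$-family $E'$, the roof $F(\Tot E,\Tot E')$ is
the total complex of a family on $S^n\times K\times K'$. Likewise
$\Tot E*_0\Tot E'$ is the total complex of a family on $K\times K'$. The bracket
and the product of $\gamma(E,[K])$ and $\gamma(E',[K'])$ are, up to sign, the
values of $\gamma$ on the fundamental cycles of these two products of spheres.
\end{proof}

Theorem~\ref{Ralg} and Proposition~\ref{gamma} make $\Ext^\bullet_\C(A,A)$ an
$(n+1)$-algebra whose product is the Yoneda product. The structure is natural:
an exact $k$-linear functor which preserves the $n$-fold monoidal structures and
the subcategories $\C_0$ carries roofs, families and the functor $F$ to their
counterparts, and so preserves the bracket. This proves the first assertion of
Theorem~\ref{main}.

\section{Applications}\label{appl}

\subsection{Identification of the bracket}
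Let $E,E'$ be extensions in $\C_0$ of lengths $p,q\ge1$. Their classes lie in
$\Gamma$, as we see by taking $K$ to be a point. By the proof of
Proposition~\ref{gamma}, their bracket is $\pm\gamma$ of the sphere formed by
$E*_dE'$ and $E'*_dE$, for $0\le d\le n$. For $d\ge1$ these are the tensor
products of the truncated complexes, as in [Sch]. For $d=0$ the pullback is the
Yoneda splice. The identification of the complexes $V$ supplies the factor
$(-1)^{pq}$ which appears in Schwede's loop.

To read such a sphere as an element of $\Ext$, one moves it to the component of
$\triv$ by taking the Baer sum with a fixed extension. One then applies Retakh's
isomorphisms, which are obtained by iterating the suspension. The Baer sum adds
to the morphism $C(S^n)A[-p-q]\to A$ in $D^b(\C)$ a term which factors through
the augmentation. So it does not change the value on the fundamental cycle. By
Lemma~\ref{susp}, suspension changes this value only by a sign depending on the
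degrees. This proves the second assertion of Theorem~\ref{main}.\qed

\subsection{Hopf algebras}
\begin{corr}
The Gerstenhaber--Schack cohomology of a Hopf algebra $H$ over any field is a
$3$-algebra.
\end{corr}
\begin{proof}
The deduction is that of [Sh1]. Tetramodules over $H$ form a $2$-fold monoidal
abelian category with unit $H$, whose products are the tensor and cotensor
products over $H$ [Sh2, \S2]. In this category $\Ext^\bullet(H,H)$ is the
Gerstenhaber--Schack cohomology [T]. By the fundamental theorem of Hopf modules
[Sw, \S4.1], a tetramodule is free as a module and cofree as a comodule on either
side. So both products are exact, and Theorem~\ref{Ralg} applies with $\C_0=\C$.
\end{proof}

\subsection{The stable homotopy operad}
Let $D^{n+1}_m$ be the space of $m$ little $(n+1)$-discs, and let the subscript
$+$ denote a disjoint base point.

\begin{corr}
If $\C$ satisfies {\rm(*)}, the operad $\{\pi^{stab}_\bullet((D^{n+1}_m)_+)\}_{m\ge1}$
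acts on $\Ext^\bullet_\C(A,A)$. For $n=1$ it also acts on
$\Ext^\bullet_{A\otimes A^{op}}(A,A)$, for every ring $A$ flat over $\Z$.
\end{corr}
\begin{proof}
By Cohen's theorem ([C], see also [Si]), $\{H_\bullet(D^{n+1}_m;\Z)\}$ is the operad
of $(n+1)$-algebras over $\Z$. The Hurewicz maps form a morphism to it from the
stable homotopy operad. Now apply Theorem~\ref{main} with $k=\Z$.

For a ring $A$ flat over $\Z$, let $\C_0$ consist of the bimodules which are flat
as right modules. It is closed under $\otimes_A$ and satisfies (*)(i). It contains
the free bimodules and all syzygies of $A$. The truncations of a free resolution of
$A$ therefore lie in $\C_0$, and they are cofinal among all bounded resolutions of
$A$. Hence $R=\Ext^\bullet_{A\otimes A^{op}}(A,A)$, and Theorem~\ref{Ralg} applies.
\end{proof}

\end{document}
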